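\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\rma{{\mathbb R}_{\max}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}

\title{Cyclicity theorem for products of random topical maps and of random max-plus matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recursion $x(n+1)=T(n)x(n)$ in $\R^d$, where the $T(n)$ form a stationary ergodic sequence of topical maps, that is, of monotone maps which commute with the addition of constants. Max-plus matrices, min-max functions, Shapley operators and, in logarithmic coordinates, nonnegative matrices are of this kind.

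Laws of large numbers describe $x(n)$ up to $o(n)$. Our aim is to describe it up to $o(1)$. Without any assumption of independence, integrability, contraction or loss of memory, we prove that every ergodic stationary regime of the differences $x_i-x_j$ is a \emph{random cycle}: it is uniform on an invariant random set of at most $d!$ points. This bound is optimal. We then show:
\begin{enumerate}[-]
\item that, if the differences are tight, then almost surely every orbit converges to a random cycle,
\item that, if the noise is also mixing, then the differences converge in law up to a period which depends only on $d$,
\item and that, under a first moment, the maximal Lyapunov exponent is always the growth rate of a random cycle, while a primitivity condition ensures tightness and the strong law of large numbers.
\end{enumerate}
For max-plus matrices with a strongly connected graph, in the independent, fixed structure and precedence cases, we also obtain an almost sure CSR expansion of the whole product, whether or not the differences are tight.
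\end{abstract}

\section{Introduction}
\subsection{Model}
A map $T:\R^d\to\R^d$ is \emph{topical} if it preserves the coordinatewise order and if $T(x+s\1)=Tx+s\1$ for all $s\in\R$, where $\1=(1,\dots,1)$. We fix a standard probability space $(\Omega,\P)$, an invertible ergodic transformation $\theta$ of this space, and a random topical map $T_\omega$. We put $T(n)=T_{\theta^n\omega}$ and consider
\begin{equation}\label{eqx}
x(0,x_0)=x_0,\qquad x(n+1,x_0)=T(n)\,x(n,x_0).
\end{equation}
Every stationary ergodic sequence of topical maps can be realized in this way. We write $\max x$ and $\min x$ for the extreme coordinates of $x$, and $|x|=\max x-\min x$.

The basic example is a matrix $A$ with entries in $\rma=\R\cup\{-\infty\}$ and no row of $-\infty$, acting by $(Ax)_i=\max_j(A_{ij}+x_j)$. In that case $x(n,x_0)=A^nx_0$, where $A^n=A(n-1)\cdots A(0)$ is a max-plus product. In a synchronized network, $x_i(n,x_0)$ is the date of the $n$th event of type $i$, and waiting times and idle times are read from the differences of these dates (see F.~Baccelli et al.~\cite{BCOQ}). Other examples are the min-max functions and the dynamic programming operators of stochastic games. In logarithmic coordinates, topical maps are exactly the order-preserving homogeneous maps of the open positive orthant, which are the subject of nonlinear Perron--Frobenius theory (B.~Lemmens and R.~Nussbaum~\cite{LN}).

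\subsection{Beyond the law of large numbers}
The first order problem is the convergence of $\frac1nx(n,x_0)$. It was studied by J.E.~Cohen~\cite{Cohen}, F.~Baccelli~\cite{Baccelli}, J.-M.~Vincent~\cite{Vincent}, and T.~Bousch and J.~Mairesse~\cite{BM}. For max-plus matrices, G.~Merlet~\cite{Mer06,Mer08} gave a necessary and sufficient condition in the independent case. He treated by the same scheme the fixed structure case, in which the set of finite entries is not random, and the precedence case, in which the diagonal entries are finite.

The second order problem is the behavior of the differences $x_i(n,x_0)-x_j(n,x_0)$. For a single map, its answer is periodicity. By the cyclicity theorem of G.~Cohen, D.~Dubois, J.P.~Quadrat and M.~Viot~\cite{CDQV}, the powers of an irreducible max-plus matrix are eventually periodic up to a drift. S.~Sergeev and H.~Schneider~\cite{SS} write them in the form $CS^nR$. Every bounded orbit of a topical map converges to a periodic orbit (D.~Weller~\cite{Weller}; see \cite{LN} for the contributions of Martus, Nussbaum and Sine). B.~Lemmens and M.~Scheutzow~\cite{LS} proved that the largest possible period is $\binom d{\lfloor d/2\rfloor}$, as Gunawardena and Sparrow had conjectured.

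For random maps, the existing theory deals with systems which forget their initial condition. F.~Baccelli~\cite{Baccelli} treated open networks. J.~Mairesse~\cite{Mairesse} gave conditions, necessary and sufficient in several cases, for an irreducible max-plus system to couple with a unique stationary regime. I.~Evstigneev and S.~Pirogov~\cite{EP}, and later E.~Babaei with them~\cite{BEP}, obtained a unique and attracting random eigenvector when some product is strictly monotone. Without such assumptions, tightness gives stationary regimes on an extension of the probability space (V.~Anantharam and T.~Konstantopoulos~\cite{AK}). To our knowledge, the structure of these regimes and the convergence of the orbits to them were not known. Invariant measures of smooth random systems are known to have finite fibres when the Lyapunov exponents are negative (Y.~Le~Jan~\cite{LeJan}, D.~Ruelle and A.~Wilkinson~\cite{RW}), but topical maps need not contract at all. Finally, CSR expansions of inhomogeneous products were studied by A.~Kennedy-Cochran-Patrick and S.~Sergeev~\cite{KS}, for matrices which share their critical graph.

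We show that the periodicity theorem holds for all stationary ergodic sequences, once periodic orbits are replaced by invariant finite random sets. More precisely:
\begin{enumerate}[-]
\item every ergodic stationary regime is carried by such a set, with at most $d!$ points, and $d!$ is attained (Theorem~\ref{thfinite}),
\item either the differences escape to infinity, or almost surely every orbit converges to one of these sets (Theorem~\ref{thcyc}).
\end{enumerate}
We then treat three special cases: mixing noise (Theorem~\ref{thmix}), integrable maps (Theorem~\ref{thint}) and max-plus matrices (Theorem~\ref{thcsr}).

Section~2 contains the statements and some examples. In Section~3 we prove a geometric bound, then the two general theorems, then the three special cases.

\section{Presentation of the results}
A topical map extends continuously to $\rma^d$ by $Tx=\lim_{s\to-\infty}T(x\vee s\1)$ (A.~Burbanks, R.~Nussbaum and C.~Sparrow~\cite{BNS}). The extension is still monotone and commutes with the addition of constants. Thus (\ref{eqx}) makes sense for every $x_0\in\rma^d$.

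\begin{defi}[Regimes and cycles]\label{defreg}\
\begin{enumerate}[i)]
\item The \emph{support} of $x\in\rma^d$ is $\supp x=\{i\mid x_i>-\infty\}$. If it is not empty, we set $\bar x=x-(\max x)\1$. This is a point of the compact set
$$\Sigma=\{x\in\rma^d\mid\max x=0\}.$$
The \emph{face} $\Sigma_J$ is the set of points of $\Sigma$ with support $J$, and $\Sigma^\circ=\Sigma\cap\R^d$.
\item If $x$ and $y$ have the same support $J\ne\emptyset$, we set
$$t(x,y)=\max_{i\in J}(x_i-y_i),\qquad \rho(x,y)=t(x,y)+t(y,x).$$
Otherwise $\rho(x,y)=+\infty$. On each face, $\rho$ is a complete metric (Hilbert's metric). On $\R^d$ we have $\rho(x,y)=|x-y|$.
\item For $x\in\Sigma$ we set $c(\omega,x)=\max T_\omega x$. Where $c>-\infty$, we set
$$\bar T_\omega x=\overline{T_\omega x},\qquad \Theta(\omega,x)=(\theta\omega,\bar T_\omega x).$$
A \emph{regime} is a $\Theta$-invariant probability measure on $\Omega\times\Sigma$, carried by $\{c>-\infty\}$, whose first marginal is $\P$. It is \emph{interior} if it is carried by $\Omega\times\Sigma^\circ$.
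\item Let $F(\omega)\subset\Sigma$ be a random set of $N\ge1$ points such that, almost surely, $\bar T_\omega$ is a bijection from $F(\omega)$ onto $F(\theta\omega)$. The uniform measures on the $F(\omega)$ define a regime $\mu_F$. We call $F$ a \emph{(random) cycle} of size $N$ if $\mu_F$ is ergodic, and an interior cycle if $\mu_F$ is also interior. Cycles which coincide almost surely are identified.
\item The system is \emph{stable} if the sequence $(|x(n,0)|)_{n\in\N}$ is tight.
\end{enumerate}
\end{defi}

Interior regimes are the weak stationary regimes of \cite{AK,Mairesse}. If $\Omega$ is a point, a cycle is a periodic orbit of $\bar T$. A cycle of size one is a random eigenvector: $T_\omega z(\omega)=z(\theta\omega)+\lambda(\omega)\1$.

The first two theorems need no hypothesis.

\begin{theo}[Finiteness]\label{thfinite}
Every ergodic regime is equal to $\mu_F$ for a cycle $F$ of size at most $d!$. For every $d$, this bound is attained by an i.i.d.\ sequence of max-plus matrices with finite entries.
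\end{theo}

\begin{theo}[Cyclicity]\label{thcyc}
If the system is not stable, then it has no interior regime, and for all $x_0\in\R^d$ and $r\in\R$,
\begin{equation}\label{eqescape}
\lim_n\frac1n\sum_{k<n}\P\big(|x(k,x_0)|\le r\big)=0 .
\end{equation}
If it is stable, then it has interior cycles. There are a $\theta$-invariant set $\Omega_0$ of full measure and versions of all the interior cycles such that the following holds for every $\omega\in\Omega_0$.
\begin{enumerate}
\item For two interior cycles $F$ and $G$, the distance from a point of $F(\omega)$ to $G(\omega)$ is a number $D(F,G)$ which depends neither on the point nor on $\omega$. The function $D$ is a complete separable metric on the set of interior cycles.
\item The union $\Per(\omega)$ of the sets $F(\omega)$ is closed in $\Sigma^\circ$. The map $\bar T_\omega$ is an isometry from $\Per(\omega)$ onto $\Per(\theta\omega)$, and sends each $F(\omega)$ onto $F(\theta\omega)$.
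\item For every $x_0\in\R^d$, there is a unique $z\in\R^d$ such that $\bar z\in\Per(\omega)$ and
$$\lim_n\big(x(n,x_0)-x(n,z)\big)=0 .$$
\item If $F$ is the cycle such that $\bar z\in F(\omega)$, then $\frac1n\sum_{k<n}\delta_{\bar x(k,x_0)}$ converges weakly to the second marginal of $\mu_F$.
\end{enumerate}
\end{theo}

\begin{rem}
Write $\Theta^n(\omega,\bar z)=(\theta^n\omega,z_n)$. Then point~3 reads
$$x(n,x_0)=z_n+\Big(\max z+\sum_{k<n}c(\theta^k\omega,z_k)\Big)\1+o(1),\qquad z_n\in F(\theta^n\omega).$$
Every orbit of a stable system is thus, up to $o(1)$, a stationary vector plus a scalar Birkhoff sum, both defined on an extension of the noise with at most $d!$ sheets. The cycle $F$ may depend on $x_0$ and on $\omega$. Point~4 is the strong law of large numbers for the differences.
\end{rem}

\begin{rem}[Polyhedral norms]
Consider a norm of the form $\|v\|=\max Lv$, where $L$ is linear with values in $\R^d$. If $f$ is a nonexpansive self-map of a subset $X$ of this normed space, then $Ty=\inf_{v\in X}\big(Lf(v)+t(y,Lv)\1\big)$ is topical and $TL=Lf$. Since $|Lv|=2\|v\|$, the two theorems apply to random nonexpansive maps for any polyhedral norm, for instance the $\ell^1$ and $\ell^\infty$ norms.
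\end{rem}

A cycle can be much larger than any deterministic periodic orbit. When the noise is mixing, however, the law of the differences only sees the deterministic periods.

\begin{theo}[Mixing case]\label{thmix}
Assume that the system is stable and that $\theta$ is mixing. Let $p$ be the least common multiple of $1,2,\dots,\binom d{\lfloor d/2\rfloor}$. Then, for all $x_0\in\R^d$ and $r\in\N$, the sequence $(\bar x(np+r,x_0))_{n\in\N}$ converges in law in $\R^d$.
\end{theo}

This applies to every stable i.i.d.\ system. The integer $p$ cannot be lowered. Indeed, let $v_a$, $a\in\Z/l\Z$, be distinct vectors of $\{0,1\}^d$ with $\lfloor d/2\rfloor$ ones. The topical map $x\mapsto\min_a(v_{a+1}+t(x,v_a)\1)$ permutes them cyclically.

If $T0$ is integrable, then $\frac1n\max x(n,0)$ and $\frac1n\min x(n,0)$ converge almost surely and in mean to real constants $\gamma$ and $\gamma_b$, by Kingman's theorem (see \cite{Vincent}). The constant $\gamma$ is the maximal Lyapunov exponent. We denote by $\1_J$ the indicator vector of $J$.

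\begin{theo}[Integrable case]\label{thint}
Assume that $T0$ is integrable.
\begin{enumerate}
\item Whether or not the system is stable, it has cycles, and $\gamma=\max_F\int c\,d\mu_F$, where $F$ ranges over all the cycles.
\item Assume that, with positive probability, there is for every $J\subset\{1,\dots,d\}$ an integer $n$ such that
\begin{equation}\label{eqprim}
\lim_{s\to+\infty}\big(s-|x(n,s\1_J)|\big)=+\infty .
\end{equation}
Then the system is stable, and $\lim_n\frac1nx(n,x_0)=\gamma\1$ almost surely.
\end{enumerate}
\end{theo}

\begin{rem}
Condition (\ref{eqprim}) says that no group of coordinates can keep an arbitrarily large lead at a bounded cost. It is a primitivity condition, in the spirit of the deterministic criteria of S.~Gaubert and J.~Gunawardena~\cite{GG} and of M.~Akian, S.~Gaubert and A.~Hochart~\cite{AGH}. It involves no contraction on bounded sets. It holds in Example~\ref{experm} below, where there are uncountably many cycles.
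\end{rem}

For max-plus matrices we can also describe unstable systems. As in \cite{Mer06}, let $\mathcal G(A)$ be the graph on $\{1,\dots,d\}$ whose arcs are the pairs $(i,j)$ with $\P(A_{ij}>-\infty)>0$. The \emph{pattern} of a matrix is the Boolean matrix which indicates its finite entries. A pattern is \emph{possible} if it is the pattern of $A$ with positive probability. A square matrix is \emph{monomial} if it has exactly one finite entry in each row and in each column.

\begin{theo}[Max-plus case]\label{thcsr}
Let $A$ be a random matrix in $\rma^{d\times d}$ with no row of $-\infty$, such that $\mathcal G(A)$ is strongly connected. Assume one of the following:
\begin{enumerate}[(a)]
\item every finite sequence of possible patterns is, with positive probability, the beginning of the sequence of patterns of $A(0),A(1),\dots$,
\item for some $n$, all the entries of $A^n$ are finite with positive probability.
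\end{enumerate}
Then there are an integer $1\le k\le d$ and random matrices $C\in\rma^{d\times k}$, $S\in\rma^{k\times k}$ and $R\in\rma^{k\times d}$, with $S$ monomial, such that almost surely
\begin{equation}\label{eqinter}
AC=(C\circ\theta)S,\qquad (R\circ\theta)A=SR,
\end{equation}
and such that, almost surely, for every $\eps>0$ and all large $n$,
\begin{equation}\label{eqcsr}
A^n_{ij}\le\big((C\circ\theta^n)\,S^nR\big)_{ij}\le A^n_{ij}+\eps\qquad\text{for all }i,j.
\end{equation}
Here $S^n=(S\circ\theta^{n-1})\cdots S$. If the finite entries of $A$ are integers, then $A^n=(C\circ\theta^n)S^nR$ for all large $n$.
\end{theo}

Hypothesis~(a) holds in the independent case, and in the fixed structure case, where there is only one possible pattern. Hypothesis~(b) holds in the precedence case, because a path can then wait for each arc it needs (see \cite{Mer06}). No integrability is assumed. The finite entries of $S^n$ are Birkhoff sums over an extension of the noise with $k$ sheets.

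We close this section with three examples. In the first two, $(\pi_n)$ is an i.i.d.\ sequence of uniform permutations of $\{1,\dots,d\}$, with $d\ge2$, and $\Omega$ is the canonical space.

\begin{ex}[Cycles of size $d!$]\label{experm}
Let $A_{ij}(n)$ be $0$ if $i=\pi_n(j)$ and $-1$ otherwise. On $\{|x|\le1\}$, the matrix $A(n)$ permutes the coordinates by $\pi_n$. Take $z\in\Sigma^\circ$ with distinct coordinates and $|z|\le1$, and let $F$ be the set of its $d!$ rearrangements. Under $\mu_F$, the successive positions are independent and uniform on $F$, and they determine the $\pi_n$. Hence $\mu_F$ is ergodic, and $F$ is a cycle. This proves the last assertion of Theorem~\ref{thfinite}.
\end{ex}

\begin{ex}[No eigenvector]
Let $A_{ij}(n)$ be $X_j(n)$ if $i=\pi_n(j)$ and $-\infty$ otherwise, where the $X_j(n)$ are independent standard Gaussian variables, independent of $(\pi_n)$. The difference between two finite coordinates, followed through the permutations, is a Gaussian random walk and is not tight. Every regime is therefore carried by the set $F$ of the $d$ points of $\Sigma$ with only one finite coordinate. It is then absolutely continuous with respect to $\mu_F$, which is ergodic, so it equals $\mu_F$. Thus cycles cannot be replaced by eigenvectors in Theorem~\ref{thint}. This system is unstable, although it satisfies the hypotheses of Theorem~\ref{thcsr}.
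\end{ex}

\begin{ex}[Mixing]
For an event $E$, let $T_\omega x=x+(1_E(\theta\omega)-1_E(\omega),0)$ on $\R^2$. This system is stable, and $\P(|x(n,0)|=1)=\P(E\triangle\theta^{-n}E)$. If $\theta$ is weakly mixing, the limit of this sequence along a residue class can only be $2\P(E)(1-\P(E))$. Convergence to this value for every $E$ means that $\theta$ is mixing. So weak mixing is not enough in Theorem~\ref{thmix}.
\end{ex}

\section{Proofs}
We shall use the following facts throughout.

If $\supp x\subset\supp y$, then $x\le y+s\1$ for some $s\in\R$, so $\supp Tx\subset\supp Ty$. If the supports are equal, we can take $s=t(x,y)$. Hence, whenever $Tx$ and $Ty$ have nonempty supports, $T$ increases neither $t(x,y)$ nor $\rho(x,y)$.

A measurable function with values in $[-\infty,+\infty]$ which is monotone along the orbits of a probability preserving map is almost everywhere invariant. If the map is ergodic, the function is almost everywhere constant. We call this the \emph{monotonicity principle}.

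Since $\theta$ is invertible, the fibres $\mu_\omega$ of a regime $\mu$ satisfy $(\bar T_\omega)_*\mu_\omega=\mu_{\theta\omega}$ almost surely. For two regimes $\mu$ and $\mu'$, the measure with fibres $\mu_\omega\otimes\mu'_\omega$ is therefore invariant under $(\omega,x,y)\mapsto(\theta\omega,\bar T_\omega x,\bar T_\omega y)$. By the monotonicity principle, almost surely,
\begin{equation}\label{eqiso}
\rho(\bar T_\omega x,\bar T_\omega y)=\rho(x,y)\qquad\text{for }\mu_\omega\otimes\mu'_\omega\text{-almost every }(x,y).
\end{equation}
Finally, since $\P$ is ergodic, almost all the ergodic components of a regime are regimes.

\subsection{Finiteness}
\subsubsection{Uniformly distributed measures}
Lemmens and Scheutzow~\cite{LS} proved that a finite antichain of $\R^d$ has at most $\binom d{\lfloor d/2\rfloor}$ points if a \emph{commutative} group of maps preserving $t$ acts transitively on it. Random products do not commute, and we have no finiteness to start from. We use instead the next proposition. Its hypothesis is the analogue, for $t$, of the one defining uniformly distributed measures in metric spaces (see B.~Kirchheim and D.~Preiss~\cite{KP}). The final count is inspired by Lubell's proof of Sperner's theorem.

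\begin{prop}\label{propgeo}
Let $\nu$ be a probability measure on $\R^d$ whose topological support $X$ is compact. Assume that the law of $t(x,\cdot)$ under $\nu$ is the same for all $x\in X$. Then $X$ has at most $d!$ points.
\end{prop}

\begin{proof}
For a finite set $B\subset X$ and $x\in B$, let
$$K_B(x)=\Big\{i\ \Big|\ x_i=\max_{y\in B}y_i\Big\}.$$
We first show that a finite set $B\subset X$ with at least two points can be \emph{split}. By this we mean that it has a partition into at least two nonempty classes, such that $K_B(x)$ and $K_B(x')$ are incomparable for inclusion whenever $x$ and $x'$ lie in different classes.

Let $u$ be the coordinatewise maximum of $B$, and let
$$U(x,r)=\{y\mid t(x,y)\le r\}=\{y\mid y\ge x-r\1\}.$$
Call $r\in\R$ \emph{good} if the sets $U(x,r)$, $x\in B$, all coincide up to $\nu$-null sets, and \emph{bad} otherwise. If $r$ is good, these sets coincide almost everywhere with their intersection, which is $U(u,r)$.

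Large numbers are good, because $X$ is bounded. Suppose that all numbers were good. Then for $x,x'\in B$ the continuous functions $t(x,\cdot)$ and $t(x',\cdot)$ would agree almost everywhere, hence on $X$. Evaluating them at $x$ and at $x'$ would give $t(x',x)=t(x,x')=0$, that is, $x=x'$. So bad numbers exist, and their supremum $r_0$ is finite. It is good, because $U(x,r_0)=\bigcap_nU(x,r_0+1/n)$. We can therefore choose a bad number $r_0-\eps$, where $\eps>0$ is smaller than all the nonzero differences $u_i-x_i$, $x\in B$.

For $x\in B$ we have, up to null sets,
$$U(x,r_0-\eps)=U(x,r_0-\eps)\cap U(u,r_0)=\big\{y\mid y\ge u-r_0\1+\eps\1_{K_B(x)}\big\}.$$
The second equality comes from the choice of $\eps$. By hypothesis, all these sets have the same measure. If $K_B(x)\subset K_B(x')$, the two corresponding sets are nested, so they coincide almost everywhere. Put $x$ and $x'$ in the same class when $U(x,r_0-\eps)$ and $U(x',r_0-\eps)$ coincide almost everywhere. There are at least two classes because $r_0-\eps$ is bad, so this partition splits $B$.

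Now take any finite set $B_0\subset X$. Split it, then split its classes, and continue until only singletons remain. For $x\in B_0$, let $B_0\supset B_1\supset\cdots$ be the successive classes which contain $x$. By definition,
$$K_{B_0}(x)\subset K_{B_1}(x)\subset\cdots.$$
Choose a total order of $\{1,\dots,d\}$ for which all these sets are initial segments. Two distinct points $x$ and $x'$ are separated when some class $B$ is split. Then $K_B(x)$ and $K_B(x')$ are incomparable, so they are not initial segments of the same order. Distinct points thus receive distinct orders, and $B_0$ has at most $d!$ points.
\end{proof}

\subsubsection{The fibres of an ergodic regime}
We now prove Theorem~\ref{thfinite}. Let $\mu$ be an ergodic regime. Say that $J$ is \emph{charged} at $\omega$ if $\mu_\omega(\Sigma_J)>0$.

\emph{Step 1: the charged sets form an antichain.} The function
$$(\omega,x)\mapsto\mu_\omega\{y\mid\supp y\subset\supp x\}$$
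is nondecreasing along the orbits of $\Theta$, so it is almost everywhere constant. If $J\subsetneq J'$ were both charged, its values on $\Sigma_J$ and on $\Sigma_{J'}$ would differ by at least $\mu_\omega(\Sigma_{J'})$. So almost surely no charged set contains another one. (For periodic orbits, the corresponding fact is used in \cite{AGLN}.)

\emph{Step 2: the fibres are bounded in each face.} For the same reason, the function $(\omega,x)\mapsto\mu_\omega\{y\mid\rho(x,y)\le1\}$ is almost everywhere equal to a constant $\beta$. We have $\beta>0$, since the faces are separable. For fixed $\omega$, the set on which this function equals $\beta$ contains at most $1/\beta$ points at mutual distances greater than $2$. Hence, almost surely, the restriction of $\mu_\omega$ to each face is carried by a $\rho$-bounded set.

\emph{Step 3: an invariant normalization.} Let $\nu_{\omega,x}$ be $\mu_\omega$ conditioned on the face of $x$. Equation~(\ref{eqiso}), with $\mu'=\mu$, includes the value $+\infty$. So distinct charged faces are sent into distinct faces, and
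\begin{equation}\label{eqnu}
(\bar T_\omega)_*\nu_{\omega,x}=\nu_{\Theta(\omega,x)}\qquad\mu\text{-almost everywhere.}
\end{equation}
On a face, neither $t(x,y)$ nor $t(y,x)$ can increase, and their sum is preserved for almost every pair. So each of them is preserved by $T_\omega$, which gives
$$t(\bar T_\omega x,\bar T_\omega y)=t(x,y)-c(\omega,x)+c(\omega,y).$$
Define
$$m(\omega,x)=\int t(x,y)\,\nu_{\omega,x}(dy).$$
On a charged face we have $0\le t\le\rho$ and $|c(\omega,x)-c(\omega,y)|\le\rho(x,y)$. By Step~2, $m$ is therefore finite and $c(\omega,\cdot)$ is $\nu_{\omega,x}$-integrable. The last displays give
$$m(\Theta(\omega,x))=m(\omega,x)-c(\omega,x)+\int c(\omega,y)\,\nu_{\omega,x}(dy).$$
The last term depends on $x$ only through its face. Consequently the function
$$\tau_\omega(x,y)=t(x,y)-m(\omega,x)+m(\omega,y)$$
satisfies $\tau_{\theta\omega}(\bar T_\omega x,\bar T_\omega y)=\tau_\omega(x,y)$ for almost every pair lying in a common face. By (\ref{eqnu}), the law of $\tau_\omega(x,\cdot)$ under $\nu_{\omega,x}$ is a $\Theta$-invariant function of $(\omega,x)$. By ergodicity, this law is almost everywhere constant.

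\emph{Step 4: counting.} Fix a typical $\omega$ and a charged set $J$. The map
$$\psi:\Sigma_J\to\R^J,\qquad\psi(x)=(x_i-m(\omega,x))_{i\in J},$$
is continuous and injective, and $t(\psi(x),\psi(y))=\tau_\omega(x,y)$. Let $\nu$ be the image under $\psi$ of $\mu_\omega$ conditioned on $\Sigma_J$. It has compact support by Step~2. By Step~3, the law of $t(x,\cdot)$ under $\nu$ is the same for $\nu$-almost all $x$. Since this law depends continuously on $x$, it is the same for all $x$ in the topological support of $\nu$. Proposition~\ref{propgeo} shows that the restriction of $\mu_\omega$ to $\Sigma_J$ is carried by at most $(\#J)!$ points.

A set $J$ is an initial segment of exactly $(\#J)!\,(d-\#J)!$ total orders of $\{1,\dots,d\}$. By Step~1, each order has at most one charged initial segment. Thus
$$\sum_{J\text{ charged}}(\#J)!\ \le\sum_{J\text{ charged}}(\#J)!\,(d-\#J)!\ \le\ d!\,,$$
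and $\mu_\omega$ is carried by the set $F(\omega)$ of its atoms, which has at most $d!$ points.

Finally, $\mu_\omega(\{x\})$ is nondecreasing along the orbits of $\Theta$, so it is almost everywhere constant. Hence $\mu_\omega$ is uniform on $F(\omega)$, and the size of $F(\omega)$ is constant. As $(\bar T_\omega)_*\mu_\omega=\mu_{\theta\omega}$, the map $\bar T_\omega$ is a bijection from $F(\omega)$ onto $F(\theta\omega)$. Together with Example~\ref{experm}, this proves Theorem~\ref{thfinite}.

\subsection{Cyclicity theorem}
\subsubsection{Limit measures}
Let $X$ be a compact metric space. A \emph{test function} is a bounded function on $\Omega\times X$ which is measurable in $\omega$ and continuous in $x$. Every sequence of probability measures on $\Omega\times X$ with first marginal $\P$ has a subsequence along which the integrals of all test functions converge to their integrals for another such measure (see \cite[Section~1.5]{Arnold}). Limits of measures are understood in this sense.

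Fix $x_0\in\R^d$, and let $\mu_n$ be the average over $0\le k<n$ of the laws of $(\theta^k\omega,\bar x(k,x_0))$.

\begin{lem}\label{lemlim}
Let $\mu$ be a limit point of $(\mu_n)$. If $c>-\infty$ $\mu$-almost everywhere, then $\mu$ is a regime. If $\mu(\Omega\times\Sigma^\circ)>0$, then $\mu$ conditioned on this set is an interior regime.
\end{lem}

\begin{proof}
Let $\varphi\ge0$ be a test function. For $j\in\N$, the function $\min(1,je^c)\,\varphi\circ\Theta$, extended by $0$ on $\{c=-\infty\}$, is a test function. Its integral for $\mu_n$ is at most
$$\int\varphi\circ\Theta\,d\mu_n=\int\varphi\,d\mu_n+O(1/n).$$
Letting $n$ and then $j$ tend to infinity, we get $\int_{\{c>-\infty\}}\varphi\circ\Theta\,d\mu\le\int\varphi\,d\mu$. In other words,
$$\Theta_*\big(1_{\{c>-\infty\}}\,\mu\big)\le\mu .$$
Two finite measures which are comparable and have the same mass are equal. This gives the first assertion.

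Let $\mu^\circ$ be the restriction of $\mu$ to $\Omega\times\Sigma^\circ$. Since $\Theta$ maps this set into itself, we have $\Theta_*\mu^\circ\le\mu^\circ$, hence equality. The first marginal of $\mu^\circ$ is $\theta$-invariant and dominated by $\P$, so it is a multiple of $\P$. This gives the second assertion.
\end{proof}

The function $e^{-|x|}$ is continuous on $\Sigma$ and vanishes outside $\Sigma^\circ$. If there is no interior regime, the lemma shows that $\int e^{-|x|}d\mu_n\to0$. This implies (\ref{eqescape}), and the system is not stable. If there is an interior regime, then Theorem~\ref{thfinite} gives an interior cycle $F$, and
$$|x(n,0)|\le\max_{z\in F(\omega)}|z|+\max_{z\in F(\theta^n\omega)}|z| .$$
The right side is tight, so the system is stable. This proves the dichotomy in Theorem~\ref{thcyc}. For the rest of its proof, we assume that the system is stable, and all cycles are interior.

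\subsubsection{The space of cycles}
Let $F$ and $G$ be two cycles. The function $(\omega,x)\mapsto\rho(x,G(\omega))$ is nonincreasing along the orbits of $\Theta$, so it is $\mu_F$-almost everywhere equal to a constant $D(F,G)$. Thus, almost surely, \emph{every} point of $F(\omega)$ is at distance $D(F,G)$ from $G(\omega)$. In particular $D(F,G)$ is the least distance between the two sets. It is therefore symmetric, and it is also their Hausdorff distance.

It follows that $D$ is a metric, and that it induces convergence in probability of random compact subsets of $\Sigma^\circ$. As $\Omega$ is standard, $D$ is separable. Let $(F_k)$ be a dense sequence. Using (\ref{eqiso}) and Birkhoff's theorem, choose an invariant set $\Omega_0$ of full measure on which, for all $k$ and $l$:
\begin{enumerate}[-]
\item $F_k(\omega)$ has at most $d!$ points and $\bar T_\omega F_k(\omega)=F_k(\theta\omega)$,
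\item every point of $F_k(\omega)$ is at distance $D(F_k,F_l)$ from $F_l(\omega)$,
\item $\bar T_\omega$ is isometric on $F_k(\omega)\cup F_l(\omega)$,
\item for every $z\in F_k(\omega)$, the empirical measures of $(\bar x(n,z))_{n\in\N}$ converge weakly to the second marginal of $\mu_{F_k}$.
\end{enumerate}

Let $(F_{k_j})_j$ be a Cauchy sequence for $D$. For every $\omega\in\Omega_0$, the sets $F_{k_j}(\omega)$ converge for the Hausdorff distance to a set $F(\omega)$ with at most $d!$ points. The map $\bar T_\omega$ sends $F(\omega)$ isometrically onto $F(\theta\omega)$. So $\mu_F$ is a regime, and one of its ergodic components gives a cycle $G$ with $G\subset F$ almost surely. Then $D(G,F_{k_j})\to0$, and therefore $G=F$ almost surely.

This shows that $D$ is complete. It also gives each cycle a version defined on all of $\Omega_0$, which does not depend on the approximating sequence. Point~1 passes to the limit.

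Suppose that points $z_j\in F_{k_j}(\omega)$ converge in $\Sigma^\circ$. Then $(F_{k_j})_j$ is a Cauchy sequence, because $D(F_{k_i},F_{k_j})\le\rho(z_i,z_j)$. So the limit of the $z_j$ belongs to $\Per(\omega)$. Hence $\Per(\omega)$ is the closure of $\bigcup_kF_k(\omega)$ in $\Sigma^\circ$, and point~2 follows.

\subsubsection{Convergence of the orbits}
Fix $x_0\in\R^d$, and put
$$h(\omega,x)=\min\big(1,\rho(x,\Per(\omega))\big)=\min\big(1,\inf_k\rho(x,F_k(\omega))\big).$$
Then $he^{-|x|}$ is a test function. Let $\mu$ be a limit point of $(\mu_n)$. By stability it is carried by $\Omega\times\Sigma^\circ$, so it is an interior regime. Its ergodic components come from cycles, so $\int h\,d\mu=0$. Hence $\int he^{-|x|}d\mu_n\to0$, and by stability again $\int h\,d\mu_n\to0$.

The sequence $h(\theta^n\omega,\bar x(n,x_0))$ is nonincreasing, and we have just seen that the Ces\`aro means of its expectations tend to $0$. So it tends to $0$ almost surely. We shrink $\Omega_0$ so that this holds on $\Omega_0$ for all rational $x_0$. It then holds for all $x_0\in\R^d$, because the maps do not increase $\rho$.

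Let $\omega\in\Omega_0$. By point~2, there are points $y_n\in\Per(\omega)$ such that
$$\eps_n:=\rho\big(x(n,x_0),x(n,y_n)\big)\longrightarrow0 .$$
For $m\ge n$, point~2 also gives
$$\rho(y_n,y_m)=\rho\big(x(m,y_n),x(m,y_m)\big)\le\eps_n+\eps_m .$$
So $(y_n)$ converges to a point $y\in\Per(\omega)$, and $|x(n,x_0)-x(n,y)|\to0$. The largest coordinate of $x(n,x_0)-x(n,y)$ is nonincreasing in $n$, and the smallest one is nondecreasing. They therefore have a common limit $s$, and $z=y+s\1$ satisfies point~3. If $z'$ also satisfies it, then $\rho(z,z')=0$ by point~2. So $z'-z$ is a multiple of $\1$, which must be zero.

It is enough to prove point~4 for the orbit of $\bar z\in F(\omega)$. Let $\varphi$ be a bounded $1$-Lipschitz function on $\Sigma^\circ$. For each $k$, this orbit stays at distance $D(F,F_k)$ from an orbit which starts in $F_k(\omega)$. So all the limit points of $\frac1n\sum_{j<n}\varphi(\bar x(j,z))$ lie within $D(F,F_k)$ of $\int\varphi\,d\mu_{F_k}$. Letting $F_k$ tend to $F$, we see that these averages converge, and that their limit depends neither on $\omega\in\Omega_0$ nor on $\bar z\in F(\omega)$. By Birkhoff's theorem for $\mu_F$, the limit is $\int\varphi\,d\mu_F$. This ends the proof of Theorem~\ref{thcyc}.

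\subsection{Mixing case}
We prove Theorem~\ref{thmix} with the help of two known results.

\begin{theo}[D.~Rudolph~\cite{Rudolph}]\label{thrud}
A weakly mixing isometric extension of a mixing transformation is mixing. In particular this holds for extensions with finitely many sheets.
\end{theo}

\begin{theo}[B.~Lemmens and M.~Scheutzow~\cite{LS}]\label{thls}
The least period of a periodic point of a topical map of $\R^d$ is at most $\binom d{\lfloor d/2\rfloor}$.
\end{theo}

\begin{lem}\label{lemmix}
Assume that $\theta$ is mixing, and let $F$ be an interior cycle. For all bounded measurable $f$ and $g$ and all $r\in\N$, the integrals $\int f\cdot g\circ\Theta^{np+r}\,d\mu_F$ converge as $n\to\infty$.
\end{lem}

\begin{proof}
The Kronecker factor of $(\Theta,\mu_F)$ is an ergodic rotation of a compact abelian group. Such a rotation is disjoint from every weakly mixing system (see \cite{Glasner}), so this factor is independent of $\omega$. Given $\omega$, it takes finitely many values. Its Haar measure is thus finitely supported, and the group is $\Z/q\Z$ for some $q$.

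We get a function $\kappa$ with values in $\Z/q\Z$, independent of $\omega$, such that $\kappa\circ\Theta=\kappa+1$. Each eigenfunction of $\Theta^q$ generates a finite-dimensional $\Theta$-invariant space, so it is a function of $\kappa$. Hence $\Theta^q$ is weakly mixing on each level set of $\kappa$. On such a set it is a finite extension of $\theta^q$, so it is mixing by Theorem~\ref{thrud}. The integrals therefore converge along the residue classes modulo $q$. It remains to show that $q$ divides $p$.

Let $F^a(\omega)=\{x\in F(\omega)\mid\kappa(\omega,x)=a\}$. These sets are nonempty, and $(F^a)_{a\in\Z/q\Z}$ is a random variable with values in a separable metric space. It lies almost surely in the support of its law, and $\theta^q$ is ergodic. So for almost every $\omega$ there are integers $n_j\equiv1\pmod q$ such that $F^a(\theta^{n_j}\omega)\to F^a(\omega)$ for every $a$.

Fix such an $\omega$ and a point $z\in F(\omega)$. The topical maps
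$$y\longmapsto x(n_j,y)-(\max x(n_j,z))\1$$
are $1$-Lipschitz for the supremum norm, and are bounded at $z$. A subsequence converges pointwise to a topical map $U$, and $\bar U$ sends $F^a(\omega)$ into $F^{a+1}(\omega)$. So $\bar U$ has a periodic point $y\in F(\omega)$, whose least period $l$ is a multiple of $q$. Write $U^ly=y+s\1$. Then $y$ has least period $l$ for the topical map $U-\frac sl\1$. Theorem~\ref{thls} gives $q\le l\le\binom d{\lfloor d/2\rfloor}$.
\end{proof}

Fix $x_0$, a bounded $1$-Lipschitz function $\varphi$ on $\Sigma^\circ$, and $\eps>0$. By Theorem~\ref{thcyc} and the density of $(F_k)$, there are almost surely an index $k(\omega)$ and a point $z(\omega)\in F_{k(\omega)}(\omega)$ such that
$$\lim_n\rho\big(x(n,x_0),x(n,z(\omega))\big)<\eps .$$
We make them measurable by taking the first possible index, and then the first possible point in lexicographic order. Let $N_k$ be the size of $F_k$, and let $f_k(\omega,x)$ be the indicator of $\{k(\omega)=k,\ x=z(\omega)\}$. Then
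$$\E\big[1_{\{k(\omega)=k\}}\,\varphi(\bar x(n,z(\omega)))\big]=N_k\int f_k\cdot\varphi\circ\Theta^n\,d\mu_{F_k}.$$
By Lemma~\ref{lemmix}, this converges along each residue class modulo $p$. By dominated convergence, so does the sum over $k$. The upper and lower limits of $\E\,\varphi(\bar x(np+r,x_0))$ thus differ by at most $2\eps$. Since $\eps$ is arbitrary and the laws are tight, Theorem~\ref{thmix} follows.

\subsection{Integrable case}
We prove Theorem~\ref{thint}. For point~1, we combine Theorem~\ref{thfinite} with the argument which gives Furstenberg's formula for linear maps (see \cite{FK}).

We have $c(\omega,x)\le\max T_\omega0$, and
$$\sum_{k<n}c(\Theta^k(\omega,x))=\max x(n,x)\le\max x(n,0)$$
whenever the left side is defined. Hence $\int c\,d\mu\le\gamma$ for every regime $\mu$.

Now take $x_0=0$, and let $\mu$ be a limit point of $(\mu_n)$. The same identity gives $\int c\,d\mu_n=\frac1n\E\max x(n,0)\to\gamma$. For $j\in\N$, the function $\max(c,-j)$ is continuous in $x$ and dominated by an integrable function of $\omega$. All our measures have first marginal $\P$, so its integrals converge along the subsequence which defines $\mu$. Thus $\int\max(c,-j)\,d\mu\ge\gamma$, and letting $j\to\infty$ we get $\int c\,d\mu\ge\gamma$.

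In particular $c>-\infty$ almost everywhere, and $\mu$ is a regime by Lemma~\ref{lemlim}. The integral of $c$ is at most $\gamma$ for each of its ergodic components, so it equals $\gamma$ for almost all of them. With Theorem~\ref{thfinite}, this proves point~1.

For point~2, consider the dual map $T^*y=-T(-y)$. It is topical and $T^*0$ is integrable. We mark the objects attached to it with a star, so that $x^*(n,y)=-x(n,-y)$ for $y\in\R^d$. Let $\lambda$ be a limit point, on $\Omega\times\Sigma^2$, of the averages of the laws of
$$\big(\theta^k\omega,\ \bar x(k,0),\ \overline{x^*(k,0)}\big).$$
The previous paragraphs apply to $T$ and to $T^*$. So $c(\omega,y)$ and $c^*(\omega,y^*)$ are finite for $\lambda$-almost every $(\omega,y,y^*)$. The proof of Lemma~\ref{lemlim}, with the weight $\min(1,je^{c+c^*})$, then shows that $\lambda$ is invariant under $(\omega,y,y^*)\mapsto(\theta\omega,\bar T_\omega y,\bar T^*_\omega y^*)$. It follows that, $\lambda$-almost everywhere,
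\begin{equation}\label{eqalive}
\max x(n,y)>-\infty\quad\text{and}\quad\max x^*(n,y^*)>-\infty\qquad\text{for all }n.
\end{equation}

Suppose that the system is not stable. For $v\in\R^d$, every coordinate of $\bar v+\overline{(-v)}$ equals $-|v|$. So (\ref{eqescape}) implies $\int\max_ie^{y_i+y_i^*}\,d\lambda=0$, which means that $y$ and $y^*$ have disjoint supports almost everywhere. Put $J=\supp y$. For $s\ge0$ we have $y+s\1\le s\1_J$ and $y^*\le-s\1_J$. By monotonicity,
\begin{align*}
|x(n,s\1_J)|&=\max x(n,s\1_J)+\max x^*(n,-s\1_J)\\
&\ge s+\max x(n,y)+\max x^*(n,y^*).
\end{align*}
By (\ref{eqalive}), there is thus almost surely a set $J$ for which (\ref{eqprim}) fails for every $n$. This contradicts the hypothesis, so the system is stable.

Finally, $\frac1n|x(n,0)|$ tends to $\gamma-\gamma_b$ almost surely, and to $0$ in probability by stability. Hence $\gamma=\gamma_b$, which is the law of large numbers.

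\subsection{Max-plus case}
We prove Theorem~\ref{thcsr}. The role of the critical graph is played by a stationary family of optimal paths. The quantities $B_{\xi\eta}$ below are analogous to the Peierls barriers of J.~Mather~\cite{Mather}.

\subsubsection{Rails}
A \emph{site} is a pair $(n,i)\in\Z\times\{1,\dots,d\}$, whose \emph{time} is $n$ and whose \emph{node} is $i$. There is an arc of weight $A_{ij}(n)$ from $(n,j)$ to $(n+1,i)$ whenever this weight is finite. Let $W(u,v)$ be the maximal weight of a path from $u$ to $v$, or $-\infty$ if there is none. Thus $A^n_{ij}=W((0,j),(n,i))$. If $\xi$ is a path, $\xi_n$ denotes its site at time $n$.

Among the paths of maximal weight between two given sites, select the first one in the lexicographic order of their nodes. Every piece of a selected path is selected. Otherwise, replacing that piece would give a heavier path, or an equally heavy and earlier one. We call \emph{geodesic} a finite or infinite path all of whose finite pieces are selected. Two geodesics which meet at two times coincide between these times.

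The bi-infinite geodesics form a compact set $\Gamma(\omega)\subset\{1,\dots,d\}^\Z$, and the shift $\sigma$ maps $\Gamma(\omega)$ onto $\Gamma(\theta\omega)$. Let $\lambda$ be a $(\theta\times\sigma)$-invariant probability measure with first marginal $\P$, whose fibres $\lambda_\omega$ are carried by $\Gamma(\omega)$. The measure $\lambda^{(2)}$ with fibres $\lambda_\omega\otimes\lambda_\omega$ is invariant too. By Poincar\'e's recurrence theorem, $\lambda^{(2)}$-almost every pair of paths which meet once meet at arbitrarily large positive and negative times, and so are equal. Hence the restriction of $\lambda_\omega$ to the paths through a given site is zero or a single atom. So $\lambda_\omega$ is carried by $k\le d$ pairwise disjoint atoms, and $k$ is constant by ergodicity.

We choose $\lambda$ so that $k$ is maximal, and we call the atoms of $\lambda_\omega$ the \emph{rails}. If there is no such measure, we put $k=0$ and there are no rails. A property which holds $\lambda^{(2)}$-almost everywhere holds almost surely for all pairs of rails.

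\begin{lem}\label{lemturn}
Almost surely, for every $s\in\Z$ there is an $\ell$ such that every geodesic defined on $[s,s+\ell]$ meets a rail, and so does every geodesic defined on $[s-\ell,s]$. In particular $k\ge1$.
\end{lem}

\begin{proof}
Say that a geodesic is \emph{free} if it meets no rail. By stationarity, it is enough to show that the probability that there is a free geodesic on $[0,\ell]$ tends to $0$.

Suppose that it does not. By compactness, there is a free geodesic on $[0,+\infty)$ with positive probability. This event is contained in its preimage under $\theta$, so it has probability one. By stationarity and compactness, the set $\Gamma'(\omega)$ of bi-infinite free geodesics is then almost surely nonempty.

Let $\xi(\omega)$ be the first element of $\Gamma'(\omega)$ for the lexicographic order given by an enumeration of $\Z$. Let $\lambda'$ be a limit point of the averages of the laws of $(\theta^j\omega,\sigma^j\xi(\omega))$. It is invariant. Its fibres are carried by $\Gamma'(\omega)$, because the indicator of being a free geodesic on $[-n,n]$ is a test function. So the fibres of $(\lambda+\lambda')/2$, or of $\lambda'$ if $k=0$, have more than $k$ atoms. This is a contradiction.

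Since $A$ has no row of $-\infty$, there are geodesics on every finite interval. Hence $k\ge1$.
\end{proof}

Say that a rail $\xi$ \emph{leads to} a rail $\eta$ if there is a path from a site of $\xi$ to a site of $\eta$. By recurrence for $\lambda^{(2)}$, there are then such paths arbitrarily far in the past and arbitrarily far in the future. The next lemma is the only place where strong connectivity and hypotheses (a) and (b) are used.

\begin{lem}\label{lemsym}
Almost surely, if $\xi$ leads to $\eta$, then $\eta$ leads to $\xi$.
\end{lem}

\begin{proof}
Under (b), ergodicity gives a time interval over which the product has only finite entries. So every rail leads to every rail.

Assume (a). Let $\mathcal B$ be the finite semigroup of Boolean matrices generated by the possible patterns. Let $E$ be an idempotent of its minimal ideal. As in any finite semigroup, $E\mathcal BE$ is then a group with identity $E$. Write $a\xrightarrow{M}b$ if $M_{ba}=1$.

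Let $w$ be a sequence of possible patterns whose product is $E$. Almost surely, $ww$ occurs infinitely often. Let $m_1<m_2<\cdots$ be the midpoints of disjoint occurrences. For $l<l'$, the pattern $M_{l,l'}$ of the product between the times $m_l$ and $m_{l'}$ belongs to $E\mathcal BE$. Choose an infinite set $L$ of indices $l\ge2$ on which $M_{1,l}$ is constant, as well as the nodes $a$ and $b$ of $\xi$ and $\eta$ at time $m_l$. For $l<l'$ in $L$, the identity $M_{1,l'}=M_{l,l'}M_{1,l}$ gives $M_{l,l'}=E$. Following the two rails, and a late path from $\xi$ to $\eta$, we get
$$a\xrightarrow{E}a,\qquad b\xrightarrow{E}b,\qquad a\xrightarrow{E}b .$$
Since $\mathcal G(A)$ is strongly connected, there is an $M\in\mathcal B$ with $b\xrightarrow{M}a$. The element $H=EME$ then satisfies $b\xrightarrow{H}a$ and $a\xrightarrow{H}a$. The same is true of all its powers, and one of them is $E$. So $b\xrightarrow{E}a$, which gives a path from $\eta_{m_l}$ to $\xi_{m_{l'}}$ for $l<l'$ in $L$.
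\end{proof}

\subsubsection{Changing rails}
For a rail $\xi$, define $\phi_\xi:\Z\to\R$ by $\phi_\xi(0)=0$ and $\phi_\xi(n)-\phi_\xi(m)=W(\xi_m,\xi_n)$ for $m\le n$. For two rails and $m\le n$, put
$$B_{\xi\eta}(m,n)=\phi_\xi(m)+W(\xi_m,\eta_n)-\phi_\eta(n).$$
This quantity does not decrease when the interval $[m,n]$ grows, since a path can be extended along the rails. So we can define it for infinite intervals by taking limits. We write $B_{\xi\eta}=B_{\xi\eta}(-\infty,+\infty)$.

\begin{lem}\label{lembar}
Almost surely, $B_{\xi\eta}<+\infty$ and $B_{\xi\eta}(m,+\infty)=B_{\xi\eta}$ for all rails $\xi,\eta$ and all $m\in\Z$.
\end{lem}

\begin{proof}
If $\xi$ does not lead to $\eta$, all these quantities are $-\infty$. Assume that it does. By concatenation of paths, we have for $l\le m\le n$
$$B_{\eta\xi}(l,m)+B_{\xi\eta}(m,n)\le B_{\eta\eta}(l,n)=0 .$$
By Lemma~\ref{lemsym} and recurrence, $B_{\eta\xi}(l,m)$ is finite for some $l$. Hence $B_{\xi\eta}(m,+\infty)<+\infty$. In the same way, going back to $\xi$ after time $n$ shows that $B_{\xi\eta}(-\infty,n)<+\infty$. These two bounds thus hold for all pairs of rails.

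Let $\ell$ be given by Lemma~\ref{lemturn} for $s=0$. If $m\le0$ and $n\ge\ell$, a geodesic from $\xi_m$ to $\eta_n$ meets some rail $\zeta$ during $[0,\ell]$. Therefore
$$B_{\xi\eta}\le\max_\zeta\big(B_{\xi\zeta}(-\infty,\ell)+B_{\zeta\eta}(0,+\infty)\big)<+\infty .$$

The function $g(m)=B_{\xi\eta}(m,+\infty)$ is real, nonincreasing and bounded above. A shift of time translates $g$ and adds a constant to it. So the increments $g(m-1)-g(m)$ form a stationary sequence for $\lambda^{(2)}$ restricted to the invariant event that $\xi$ leads to $\eta$. They are nonnegative and their sum over $m\le0$ is finite. By recurrence they vanish, so $g$ is constant.
\end{proof}

\subsubsection{The expansion}
For a rail $\xi$ and sites $u$ and $v$, define
$$C_\xi(v)=\lim_{m\to-\infty}\big(\phi_\xi(m)+W(\xi_m,v)\big),\qquad R_\xi(u)=\lim_{n\to+\infty}\big(W(u,\xi_n)-\phi_\xi(n)\big).$$
Both are increasing limits. Let $s$ be the time of $u$, and let $\ell$ be given by Lemma~\ref{lemturn}. A long geodesic starting from $u$ meets a rail during $[s,s+\ell]$, so
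$$R_\xi(u)\le\max_\zeta\max_{s\le l\le s+\ell}\big(W(u,\zeta_l)-\phi_\zeta(l)+B_{\zeta\xi}\big)<+\infty .$$
Symmetrically, $C_\xi(v)<+\infty$. Separating the last or the first arc of a path gives
\begin{equation}\label{eqharm}
\begin{split}
C_\xi(n+1,i)&=\max_j\big(A_{ij}(n)+C_\xi(n,j)\big),\\
R_\xi(n,j)&=\max_i\big(R_\xi(n+1,i)+A_{ij}(n)\big).
\end{split}
\end{equation}

Number the rails $\xi^1,\dots,\xi^k$ in the increasing order of their nodes at time $0$. Put $C_{ia}=C_{\xi^a}(0,i)$ and $R_{aj}=R_{\xi^a}(0,j)$. Put $S_{ba}=\phi_{\xi^a}(1)$ if $\xi^a$ has rank $b$ at time $1$, and $S_{ba}=-\infty$ otherwise. The matrix $S$ is monomial. If $\xi=\xi^a$ has rank $b$ at time $n$, then
\begin{gather*}
S^n_{ba}=\phi_\xi(n),\\
C_{ib}\circ\theta^n=C_\xi(n,i)-\phi_\xi(n),\qquad R_{bj}\circ\theta^n=R_\xi(n,j)+\phi_\xi(n).
\end{gather*}
With $n=1$, these formulas turn (\ref{eqharm}) into (\ref{eqinter}). For $u=(0,j)$ and $v=(n,i)$, they also give
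\begin{equation}\label{eqentry}
\big((C\circ\theta^n)S^nR\big)_{ij}=\max_\xi\big(R_\xi(u)+C_\xi(v)\big).
\end{equation}

It remains to compare (\ref{eqentry}) with $A^n_{ij}=W(u,v)$. If $n$ is large and $W(u,v)$ is finite, the geodesic from $u$ to $v$ meets a rail $\xi$ at some time $l$. Hence
$$W(u,v)=\big(W(u,\xi_l)-\phi_\xi(l)\big)+\big(\phi_\xi(l)+W(\xi_l,v)\big)\le R_\xi(u)+C_\xi(v).$$
This is the first inequality of (\ref{eqcsr}).

For the second one, fix $\eps>0$ and make three choices in turn.
\begin{enumerate}[-]
\item Choose $s\ge0$ such that $R_\xi(u)\le W(u,\xi_s)-\phi_\xi(s)+\eps/2$ for all rails $\xi$ and all sites $u$ of time $0$.
\item By Lemma~\ref{lembar}, choose $s'\ge s$ such that $B_{\xi\eta}\le B_{\xi\eta}(s,s')+\eps/2$ for all pairs of rails.
\item Let $\ell$ be given by Lemma~\ref{lemturn} for the time $s'$.
\end{enumerate}
Let $v$ be a site of time $n\ge s'+\ell$, and let $m\le s$. If $W(\xi_m,v)$ is finite, the geodesic from $\xi_m$ to $v$ meets a rail $\eta$ at a time $l\in[s',n]$. Therefore
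\begin{align*}
\phi_\xi(m)+W(\xi_m,v)&=B_{\xi\eta}(m,l)+\phi_\eta(l)+W(\eta_l,v)\\
&\le B_{\xi\eta}(s,l)+\phi_\eta(l)+W(\eta_l,v)+\eps/2\\
&\le\phi_\xi(s)+W(\xi_s,v)+\eps/2 .
\end{align*}
Letting $m$ tend to $-\infty$ and using the choice of $s$, we obtain for every rail $\xi$
$$R_\xi(u)+C_\xi(v)\le W(u,\xi_s)+W(\xi_s,v)+\eps\le W(u,v)+\eps .$$
This proves (\ref{eqcsr}). If the finite entries of $A$ are integers, so are those of $C$, $S$ and $R$, and taking $\eps<1$ gives equality. The proof of Theorem~\ref{thcsr} is complete.

\end{document}
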